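# Stationary-Prophet: Selling Perishable Goods to Combinatorial Buyers

Claude

*Autonomous unpublished manuscript*

## Abstract

In the stationary prophet inequality problem, items of $n$ goods arrive over time and perish without warning, while buyers arrive over time and must be served immediately. The objective is to maximize long-run welfare relative to a prophet who foresees all arrivals and lifetimes. The optimal competitive guarantee was recently shown to be $2$ for buyers who want a single item. For buyers with matroid constraints, the best known guarantee is $2e/(e-1)\approx 3.16$, due to Patel and Wajc.

We close this gap. One fixed, anonymous price per good is $2$-competitive for matroid-constrained buyers and, more generally, for all gross substitutes valuations. This is optimal among all online policies. We also give a $3$-competitive policy for knapsack constraints and an $O(\log\log n)$-competitive policy for arbitrary monotone subadditive valuations. Our starting point is the threshold analysis of Goyal, Humair, Papadigenopoulos, and Zeevi for sequential assortment selection.

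## 1 Introduction

Prophet inequalities measure how much a decision-maker loses by not knowing the future. In their classical economic form, a seller holds a fixed stock and meets a sequence of random buyers. Many markets, however, have no fixed stock. Food banks, blood banks, and labor platforms receive supply continually, and lose it when they wait too long.

The *stationary prophet inequality* problem of Kessel, Saberi, Shameli, and Wajc [KSSW22] models such markets. Items and buyers arrive according to Poisson processes, and every item perishes after a random time that is hidden from the seller. A policy is $\rho$-competitive if its long-run welfare rate satisfies
$$
\mathrm{ALG}\ \ge\ \frac1\rho\cdot \mathrm{OPT},
$$
where $\mathrm{OPT}$ is the welfare rate of the best allocation in hindsight. Already for a single good, no policy achieves $\rho<2$ [KSSW22]. For many goods and unit-demand buyers, a series of improvements recently ended with the optimal guarantee of $2$, due to Arnosti, Niazadeh, Nuti, and Simon [ANNS26].

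**Combinatorial buyers.** Patel and Wajc [PW24] introduced the version in which buyers want bundles. For additive buyers subject to a downward-closed constraint, they turn any $c$-balanced contention resolution scheme into a $(2/c)$-competitive policy. For matroids this gives $2e/(e-1)$, which leaves the optimal guarantee open. For general downward-closed constraints, $c$ can be polynomially small in the number of goods.

Bundles are difficult because they correlate the inventories of different goods. A purchase removes several items at once, and which items it removes depends on the entire stock. Our policy for matroids is analyzed without any description of the resulting inventory distribution.

### 1.1 Summary of Results and Contribution

**Outline of results.** In Section 3, we show that fixed anonymous prices are $2$-competitive for gross substitutes buyers. Different buyer types may have different matroids, and different goods may perish at different rates. Lifetimes need not be exponential, provided that a used item is no more durable than a new one.

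In Section 4, we give an $O(\log\log n)$-competitive policy for monotone subadditive buyers and exponential lifetimes. This covers every downward-closed constraint. To our knowledge, no guarantee for subadditive buyers has previously appeared in this model. The result is information-theoretic, since the policy solves an exponentially large linear program, and we do not know whether it is tight.

In Section 5, we observe that the factor $2$ is optimal and prove that some assumption on lifetimes is necessary. In Section 6, we obtain a guarantee of $3$ for knapsack constraints, which tends to $2$ as the items become small. In Section 7, we treat announced expiration dates and the computation of prices.

**Relation to the MNL prophet inequality.** Goyal, Humair, Papadigenopoulos, and Zeevi [GHPZ23] show that threshold arguments survive when a decision only weakens later opportunities, rather than ending the process. They split a non-linear objective into a threshold term and a surplus term. Each item's surplus is then bounded through a set that is independent of that item, in place of the correlated set the policy actually collects. This gives a bound of the form
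$$
\lambda\cdot(\text{surplus})+(1-\lambda)\cdot(\text{threshold}).
$$
Equating the two terms eliminates the unknown availability $\lambda$.

We follow this plan with one threshold per good. The new step is the choice of the independent set: we measure a sold item against *the items that arrive after its sale*. The resulting marginal values bound the harm done by each sale. They also add up to exactly the surplus of a market in which nothing is ever sold.

For subadditive buyers, a threshold must depend on the state of the other items, and the prophet may use an item just when its threshold peaks. We control this with a maximal inequality for two partially resampled copies of the market.

### 1.2 Overview of Related Work

**Stationary matching.** Collina et al. [CIL+20] and Aouad and Saritaç [AS22] gave constant guarantees for dynamic matching with abandonment, against the offline and the online optimum, respectively. For unit-demand buyers, the fraction of the offline optimum was improved to $15/56$ [KSSW22], to $1-1/\sqrt e$ [PW24], and slightly beyond [AAPS24]. Arnosti and Simon [AS25] reached $1/2$ for equal abandonment rates, and [ANNS26] removed that restriction. Thus the unit-demand, exponential case of our Theorem 3.2 recovers a known guarantee.

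Our Lemma 3.4 extends an inequality of [AS25], which bounds the probability that a pool of agents is non-empty, to arbitrary monotone submodular functions. Keeping track of items that are sold but have not yet perished is a device used in [PW24]. Posted prices in stationary two-sided markets are also studied by Cohen [Coh26].

**Prophet inequalities.** The split into revenue and surplus goes back to Samuel-Cahn [SC84], and was developed for combinatorial settings in [KW12, FGL15]. For a fixed stock and subadditive buyers, Dütting, Kesselheim, and Lucier [DKL20] obtained a doubly logarithmic guarantee, and Correa and Cristi [CC23] obtained a constant. Section 4 borrows the repeated squaring of capacities from [DKL20]. Alijani et al. [ABG+20] study a fixed stock of perishable items and show that constant guarantees require an assumption on lifetimes. Our Theorem 5.2 is a stationary version of that phenomenon.

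## 2 Preliminaries

### 2.1 Problem Definition

There are $n$ goods. Items of good $i$ arrive according to a Poisson process of rate $\lambda_i>0$. Each has a lifetime of finite mean, which exceeds $s$ with probability $H_i(s)$. The standard model has *exponential lifetimes*, $H_i(s)=e^{-\mu_i s}$.

Buyers of type $j\in[m]$ arrive according to a Poisson process of rate $\gamma_j$. Type $j$ has a monotone valuation $v_j:2^{[n]}\to[0,v_{\max}]$ with $v_j(\emptyset)=0$. All arrival processes and lifetimes are independent, and the market starts empty.

An item is *alive* from its arrival until its lifetime ends, whether or not it is sold. It is *available* while it is alive and unsold. We write $G_t$ and $A_t$ for the sets of alive and available items at time $t$. An arriving buyer irrevocably receives a set $B$ of available items, at most one per good, and contributes $v_j(B)$ to the welfare. The seller knows all distributions, but learns a lifetime only when it ends.

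Let $\mathrm{ALG}(T)$ and $\mathrm{OPT}(T)$ be the expected welfare in $[0,T]$ of a policy and of the best allocation in hindsight. We set
$$
\mathrm{ALG}=\liminf_{T\to\infty}\frac{\mathrm{ALG}(T)}T,\qquad \mathrm{OPT}=\limsup_{T\to\infty}\frac{\mathrm{OPT}(T)}T .
$$

**Notation.** A monotone function on sets of goods is applied to a set of items through the goods that appear in it. This preserves submodularity and subadditivity. We write $F(a\mid S)=F(S\cup\{a\})-F(S)$ and $p(B)=\sum_{i\in B}p_i$.

### 2.2 Gross Substitutes and Sufficient Conditions

Given prices $p\in\mathbb R_{\ge0}^n$, the *surplus* of type $j$ from a set $S$ of goods is
$$
U_j^p(S)=\max_{B\subseteq S}\ \big(v_j(B)-p(B)\big).
$$
Our fixed-price policy relies on two conditions.

**Condition 2.1 (Submodular Surplus, with factor $\alpha$).** For every $j$ and $p$ there is a monotone submodular function $W_j^p$, depending continuously on $p$, such that $W_j^p\le U_j^p\le\alpha W_j^p$.

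**Condition 2.2 (Aging).** For all $i$ and all $x,s\ge0$, we have $H_i(x+s)\le H_i(x)H_i(s)$.

Condition 2.2 is known as "new better than used". It holds for exponential lifetimes, deterministic lifetimes, and lifetimes with non-decreasing hazard rate.

A valuation is *gross substitutes* [KC82] if, after some prices rise, the goods in a demanded bundle whose prices did not change still lie in some demanded bundle. This class contains the weighted matroid rank functions, which describe matroid-constrained additive buyers [PL17]. We use the following characterization of Ausubel and Milgrom [AM02]: $v_j$ is gross substitutes if and only if $u_j(q)=\max_B(v_j(B)-q(B))$ satisfies
$$
u_j(q\wedge q')+u_j(q\vee q')\le u_j(q)+u_j(q')\qquad\text{for all } q,q'\in\mathbb R^n_{\ge0}. \tag{1}
$$

**Proposition 2.3.** *Gross substitutes valuations satisfy Condition 2.1 with $\alpha=1$.*

*Proof.* Fix $M$ larger than $v_{\max}$ and all prices. Let $q^S$ equal $p$ on $S$ and $M$ elsewhere. Then $U_j^p(S)=u_j(q^S)$, $q^{S\cup S'}=q^S\wedge q^{S'}$, and $q^{S\cap S'}=q^S\vee q^{S'}$. So $U_j^p$ is submodular by (1). It is clearly monotone, and continuous in $p$. ∎

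## 3 Optimal Fixed-Price Policy for Gross Substitutes

For prices $p$, let $F=\sum_j\gamma_jW_j^p$. This function is bounded, monotone, and submodular, with $F(\emptyset)=0$. Let $Y_s$ be the random set of items that arrive during an interval of length $s$ and are alive at its end. We define the *share* of good $i$ as
$$
\sigma_i(p)=\int_0^\infty H_i(s)\,\mathbb E\big[F(i\mid Y_s)\big]\,ds .
$$
When $\alpha=1$, this is the surplus that one fresh item would add to an empty market in which nothing is ever removed by a sale.

**Algorithm 3.1.** Find prices with $p_i=\sigma_i(p)$ for all $i$, and post them permanently. Every buyer takes a surplus-maximizing bundle of available items, breaking ties arbitrarily.

Such prices exist by Brouwer's theorem. Indeed, $\sigma$ is continuous by dominated convergence, and it maps $\mathbb R_{\ge0}^n$ into a bounded subset of itself.

**Theorem 3.2.** *Under Conditions 2.1 and 2.2, Algorithm 3.1 is $(1+\alpha)$-competitive. In particular, it is $2$-competitive for gross substitutes buyers.*

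The policy never needs to observe a buyer's type or the age of an item.

### 3.1 Proof of Theorem 3.2

Fix arbitrary prices $p$ and write $\sigma_i=\sigma_i(p)$. We first show that the shares account for all the surplus of a market without sales.

**Lemma 3.3.** $\lim_{t\to\infty}\mathbb E[F(G_t)]=\sum_i\lambda_i\sigma_i$.

*Proof.* The numbers of items of the different goods in $Y_s$ are independent Poisson variables with means $\lambda_i\int_0^sH_i(x)\,dx$. The derivative of $\mathbb E[F(Y_s)]$ with respect to the $i$-th mean is $\mathbb E[F(i\mid Y_s)]$. Since $G_t$ is distributed as $Y_t$,
$$
\mathbb E[F(G_t)]=\sum_i\lambda_i\int_0^tH_i(s)\,\mathbb E[F(i\mid Y_s)]\,ds .
$$
Now let $t\to\infty$. ∎

The next lemma says that a sale destroys at most the share of the item sold. Let $N_i(T)$ be the expected number of items of good $i$ sold in $[0,T]$.

**Lemma 3.4.** *Under Condition 2.2, every online policy satisfies*
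$$
\int_0^T\mathbb E\big[F(G_t)-F(A_t)\big]\,dt\ \le\ \sum_i\sigma_iN_i(T).
$$

*Proof.* Let $\tau_a$ be the time at which item $a$ is sold. Let $Y(\tau,t)$ be the set of items that arrive in $(\tau,t]$ and are alive at $t$.

We pass from $G_t$ to $A_t$ by deleting the sold items in order of sale, breaking ties arbitrarily. When $a$ is deleted, all of $Y(\tau_a,t)$ is still present, because those items can only be sold after $\tau_a$. By submodularity, on every sample path,
$$
F(G_t)-F(A_t)\ \le\sum_{a:\,\tau_a\le t}\mathbf 1\{a\in G_t\}\cdot F\big(a\mid Y(\tau_a,t)\big). \tag{2}
$$

Condition on the history up to the arrival of some buyer at time $\tau$, including the policy's decision for that buyer. Suppose that she receives an item $a$ of good $i$ and age $x$. The history reveals only that the lifetime of $a$ exceeds $x$. Hence $a$ is alive at time $\tau+s$ with probability $H_i(x+s)/H_i(x)\le H_i(s)$.

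The set $Y(\tau,\tau+s)$ is distributed as $Y_s$, and is independent of both the history and the lifetime of $a$. So the term of $a$ in (2), integrated over all $t\ge\tau$, has conditional expectation at most $\sigma_i$. Summing over the sales in $[0,T]$ proves the lemma. ∎

It remains to bound the prophet.

**Lemma 3.5.** $\mathrm{OPT}\le\sum_i\lambda_i(p_i+\alpha\sigma_i)$.

*Proof.* If the prophet gives $B\subseteq G_t$ to a buyer of type $j$, then $v_j(B)\le p(B)+\alpha W_j^p(G_t)$. Each item is allocated at most once, and buyers arrive independently of the process $(G_t)$. Therefore
$$
\mathrm{OPT}(T)\le T\sum_i\lambda_ip_i+\alpha\int_0^T\mathbb E[F(G_t)]\,dt .
$$
Divide by $T$ and apply Lemma 3.3. ∎

*Proof of Theorem 3.2.* Under posted prices, welfare equals revenue plus buyer surplus. Buyers arrive independently of the past, so surplus accrues at expected rate $\sum_j\gamma_j\mathbb E[U_j^p(A_t)]\ge\mathbb E[F(A_t)]$. By Lemma 3.4,
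$$
\mathrm{ALG}(T)\ \ge\ \int_0^T\mathbb E[F(G_t)]\,dt+\sum_i(p_i-\sigma_i)N_i(T).
$$
Since $0\le N_i(T)\le\lambda_iT$, Lemma 3.3 shows that any fixed prices achieve
$$
\mathrm{ALG}\ \ge\ \sum_i\lambda_i\min(p_i,\sigma_i). \tag{3}
$$
For $p=\sigma(p)$, Lemma 3.5 and (3) give $\mathrm{OPT}\le(1+\alpha)\sum_i\lambda_ip_i\le(1+\alpha)\,\mathrm{ALG}$. ∎

## 4 A Doubly Logarithmic Guarantee for Subadditive Buyers

We now assume exponential lifetimes, and require only that $v_j(S\cup S')\le v_j(S)+v_j(S')$ for all $S,S'$. The surplus can then be far from submodular. For example, if a buyer must choose all her items from one of several groups, each arrival makes the other items in its group more useful. The cost of a sale then depends on the state of the market.

**Slots.** We first make the state space finite. Give each good $N$ *slots*. Send each arriving item to a uniformly random slot of its good, and discard it if that slot is occupied. An item occupies its slot until its lifetime ends, even if it is sold; after a sale, the seller simulates the remaining lifetime.

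The slots are independent two-state Markov chains. A slot $a$ of good $i$ fills at rate $\lambda_i/N$ and empties at rate $\mu_a=\mu_i$. Its stationary probability of being occupied is $\pi_a\le\lambda_i/(N\mu_i)$. We initialize the slots with fictitious items so that the set $X_t$ of occupied slots is stationary. This process is reversible, and $X$ denotes a sample from its stationary law.

Discards occur at rate at most $\sum_i\lambda_i^2/(N\mu_i)$, and each costs the prophet at most $v_{\max}$. The finitely many fictitious items do not affect long-run rates. We may assume that $\mathrm{OPT}>0$, and we fix $N$ so large that the prophet's rate $\mathrm{OPT}'$ in the slot market is at least $\mathrm{OPT}/2$.

**A linear program.** A *bundle* is a set of slots with at most one slot per good. A *rule* specifies, for each type $j$ and state $G$, a random bundle $B_j(G)\subseteq G$. When the rule is run, each arriving buyer of type $j$ independently draws $B_j(X_t)$ and *claims* its items.

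For a slot $a$ and a state $y$ of the other slots, the rate of claims on an item in $a$ is
$$
r_a(y)=\sum_j\gamma_j\,\mathbb P\big[a\in B_j(y\cup\{a\})\big].
$$
Let $L_a$ be the generator of the slots other than $a$, and let
$$
R_a=(\mu_a-L_a)^{-1}=\int_0^\infty e^{-\mu_as}e^{sL_a}\,ds .
$$
This operator preserves non-negativity. By reversibility, it is self-adjoint with respect to the stationary law. For $q>0$, define
$$
f(q)=\max\Big\{\sum_j\gamma_j\,\mathbb E\big[v_j(B_j(X))\big]\ :\ (R_ar_a)(y)\le q\ \text{ for all }a,y\Big\}. \tag{4}
$$
This is a finite linear program in the probabilities that define the rule. Let $q_k=2^{-2^k}$ and $K=\lceil\log_2\log_2(2n)\rceil$.

**Algorithm 4.1.** Set $\Delta_k=f(q_k)-f(q_{k+1})$ for $0\le k<K$, and $\Delta_K=f(q_K)/2$. Choose $k$ to maximize $\Delta_k$, and run an optimal rule for $f(q_k)$. Give each buyer those of her claimed items that were never claimed before.

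**Theorem 4.2.** *For exponential lifetimes and monotone subadditive valuations, Algorithm 4.1 is $O(K+2)$-competitive, that is, $O(\log\log n)$-competitive. The hidden constant is absolute.*

### 4.1 Proof of Theorem 4.2

We first compare the policy with the linear program.

**Lemma 4.3.** *Algorithm 4.1 satisfies $\mathrm{ALG}\ge f(1/2)/(K+2)$.*

*Proof.* Run an optimal rule for $f(q)$. We may suppose that it has been running since time $-\infty$, as this affects only the fictitious items. Let $D_t\subseteq X_t$ be the slots whose current item was claimed before time $t$.

Condition on $X_t=y\cup\{a\}$ and look backward in time. By reversibility, the age of the item in $a$ is exponential with rate $\mu_a$, and the other slots evolve independently of it with generator $L_a$. So the expected number of earlier claims on this item is $(R_ar_a)(y)$. Hence
$$
\mathbb P[a\in D_t\mid X_t]\le q. \tag{5}
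$$

Given $X_t$, the bundle $B$ drawn at time $t$ is independent of $D_t$. Define a second rule using the conditional law of $B\cap D_t$ given $X_t$. By (5), its claim rates are at most $q\,r_a(y)$, so it is feasible for $f(q^2)$. Subadditivity gives $v_j(B\setminus D_t)\ge v_j(B)-v_j(B\cap D_t)$. The welfare rate is therefore at least $f(q)-f(q^2)$.

Moreover, $|B|\le n$. By (5), given $B$ and $X_t$, the buyer receives all of $B$ with probability at least $1-nq$. Since $q_K\le1/(2n)$, the rule for $f(q_K)$ earns at least $f(q_K)/2$.

Thus the $k$-th rule earns at least $\Delta_k$. Finally, $f(1/2)=\sum_{k<K}\Delta_k+2\Delta_K$. ∎

We must now show that $f(1/2)=\Omega(\mathrm{OPT}')$. The prophet's allocation need not be feasible for (4), because the constraints apply even in very rare states. We therefore pass to the dual, which again consists of a surplus term and a threshold term.

**Lemma 4.4.** *There are functions $p_a\ge0$, each depending only on the slots other than $a$, such that $L_ap_a\le\mu_ap_a$ and $f(1/2)=\mathcal S+\mathcal P/2$, where*
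$$
\mathcal S=\sum_j\gamma_j\,\mathbb E\Big[\max_{B\subseteq X}\Big(v_j(B)-\sum_{a\in B}p_a(X)\Big)\Big],\qquad \mathcal P=\sum_a\pi_a\mu_a\,\mathbb E[p_a(X)],
$$
*and the maximum ranges over bundles.*

*Proof.* Write an optimal dual multiplier for constraint $(a,y)$ as $\mathbb P[X=y\cup\{a\}]\cdot h_a(y)$, with $h_a\ge0$. Set $p_a=R_ah_a$. Then $p_a\ge0$ and $\mu_ap_a-L_ap_a=h_a\ge0$.

Under the stationary law of the other slots, $\mathbb E[h_a]=\mu_a\mathbb E[p_a]$. Self-adjointness gives $\mathbb E[h_a\cdot R_ar_a]=\mathbb E[p_ar_a]$. So the Lagrangian of (4) for $q=1/2$ equals
$$
\frac{\mathcal P}2+\sum_j\gamma_j\,\mathbb E\Big[v_j(B_j(X))-\sum_{a\in B_j(X)}p_a(X)\Big].
$$
Maximize over rules and apply strong duality. ∎

The expected peak of $p_a$ during an item's lifetime may be much larger than its mean. The next lemma shows that this cannot happen to the smaller of the prices in two partially independent markets.

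**Lemma 4.5.** *Consider finitely many independent stationary two-state chains with joint generator $L$. Let $p\ge0$ satisfy $Lp\le\mu p$, and let $\bar p$ be its stationary mean. Form two copies $Y,Y'$ of the process as follows. Independently for each coordinate, the copies share one trajectory with probability $1/3$, and have independent trajectories otherwise. If $\theta$ is an independent exponential time of rate $\mu$, then*
$$
\mathbb E\Big[\sup_{0\le t\le\theta}\min\big(p(Y_t),p(Y_t')\big)\Big]\le602\,\bar p .
$$

*Proof.* Adding a positive constant to $p$ preserves the hypothesis, so by taking a limit we may assume $p>0$. Let $Z=\sqrt{p(Y)p(Y')}$ and $g=\sqrt Z$. The minimum in the statement is at most $g^2$, and $\mathbb E[Z]\le\bar p$.

Given the pattern of shared coordinates, $(Y,Y')$ is a stationary reversible chain, with generator $\tilde L$. Below, $\sum_{\rm jumps}$ denotes a sum over the transitions out of the current state, weighted by their rates. Unless stated otherwise, expectations also average over the pattern.

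*Step 1: the two prices cannot move apart too quickly.* Suppose that a jump multiplies $\sqrt{p(Y)}$ by $r$ and $\sqrt{p(Y')}$ by $r'$. It changes $Z$ by
$$
Z(rr'-1)=\frac Z2\Big[(r^2-1)+(r'^2-1)-(r-r')^2\Big].
$$
Each copy evolves with generator $L$, so $\sum_{\rm jumps}(r^2-1)=Lp(Y)/p(Y)\le\mu$, and likewise for $r'$. Stationarity gives $\mathbb E[\tilde LZ]=0$. Hence
$$
Q:=\mathbb E\Big[\sum_{\rm jumps}Z\,(r-r')^2\Big]\le2\mu\bar p .
$$

*Step 2: this also controls their joint movement.* Let $\Gamma=\mathbb E\big[\sum_{\rm jumps}(\Delta g)^2\big]$, where $\Delta g$ is the change in $g$. We claim that $\Gamma\le24Q$.

Fix a coordinate $b$. Condition on the sharing pattern and the current states of all other coordinates; these are independent of the pattern and states of $b$. Label the states of $b$ as $0$ and $1$, so that $0$ has stationary probability at least $1/2$. Let $\phi$ be the stationary rate of flips of one copy of $b$ in each direction.

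Let $Z_0$ be the value of $Z$ when both copies of $b$ are in state $0$. Let $w$ and $w'$ be the factors by which $\sqrt{p(Y)}$ and $\sqrt{p(Y')}$ change when the respective copy of $b$ flips to $1$. Put
$$
d=Z_0\big[(w-1)^2+(w'-1)^2\big].
$$

With probability $2/3$, the two copies of $b$ are independent. In that case, each of the transitions $(0,0)\to(1,0)$ and $(0,0)\to(0,1)$ has stationary rate at least $\phi/2$. So the jumps of $b$ contribute at least $\phi d/3$ to $Q$.

On the other hand, $g/\sqrt{Z_0}$ takes values in $\{1,\sqrt w,\sqrt{w'},\sqrt{ww'}\}$. These lie in the interval spanned by $1,w,w'$, whose length is at most $|w-1|+|w'-1|$. So every jump of $b$ has $(\Delta g)^2\le2d$. Such jumps have total stationary rate at most $4\phi$, and hence contribute at most $8\phi d$ to $\Gamma$.

Averaging over the conditioning and summing over $b$ gives $\Gamma\le24Q\le48\mu\bar p$.

*Step 3: from jumps to the supremum.* We use the forward–backward martingale decomposition of Lyons and Zheng [LZ88]. Fix $\theta$ and the sharing pattern, and let $\Gamma_0$ be the value of $\Gamma$ conditioned on that pattern. Set
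$$
M_t=g_t-g_0-\int_0^t(\tilde Lg)_s\,ds,\qquad \hat M_t=g_{\theta-t}-g_\theta-\int_{\theta-t}^\theta(\tilde Lg)_s\,ds .
$$
Then $M$ is a martingale and, by reversibility, $\hat M$ is a martingale for the time-reversed chain. Both have second moment $\theta\Gamma_0$ at time $\theta$. Moreover,
$$
2(g_t-g_0)=M_t+\hat M_{\theta-t}-\hat M_\theta .
$$
Doob's $L^2$ inequality gives $\big\|\sup_{t\le\theta}|g_t-g_0|\big\|_2\le\frac52\sqrt{\theta\Gamma_0}$. Averaging over $\theta$ and the pattern,
$$
\mathbb E\Big[\sup_{t\le\theta}g_t^2\Big]\le2\,\mathbb E[Z]+\frac{25}2\cdot\frac\Gamma\mu\le602\,\bar p. \qquad∎
$$

To use subadditivity, we must cover every item in the prophet's bundles. Three copies of the market suffice.

*Proof of Theorem 4.2.* Let $(X_t')$ be an independent copy of $(X_t)$. Give each slot $a$ an independent uniform color $c_a\in\{1,2,3\}$. For $\ell\in\{1,2,3\}$, let $X^\ell$ follow $X'$ on the slots of color $\ell$, and follow $X$ on all other slots. Each $X^\ell$ has the same law as $X$.

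If $a\in X_t$, then $a$ is occupied in both markets $X_t^\ell$ with $\ell\ne c_a$. Define
$$
z_a(t)=\min_{\ell\ne c_a}p_a(X_t^\ell).
$$
Suppose that the prophet gives $B\subseteq X_t$ to a buyer of type $j$. Assign each $a\in B$ to a market attaining this minimum. This partitions $B$ into bundles $B^\ell\subseteq X_t^\ell$, and subadditivity gives
$$
v_j(B)\le\sum_{\ell=1}^3\Big(v_j(B^\ell)-\sum_{a\in B^\ell}p_a(X_t^\ell)\Big)+\sum_{a\in B}z_a(t). \tag{6}
$$
Each term of the first sum is at most the buyer's maximum surplus in $X_t^\ell$. Buyers are independent of the three markets, so the first sum accrues at expected rate at most $3\mathcal S$.

For the second sum, the prophet uses each item at most once. An item in slot $a$ thus contributes at most the supremum of $z_a$ over its lifetime. In the two markets defining $z_a$, another slot $b$ is shared if $c_b=c_a$, and has independent trajectories otherwise. These other slots are stationary and independent of slot $a$. So Lemma 4.5 bounds the item's expected contribution by $602\,\mathbb E[p_a(X)]$.

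Items enter slot $a$ at rate $\pi_a\mu_a$. Summing (6) over all buyers and using Lemmas 4.4 and 4.3,
$$
\tfrac12\,\mathrm{OPT}\le\mathrm{OPT}'\le3\mathcal S+602\,\mathcal P\le1204\,f(1/2)\le1204\,(K+2)\,\mathrm{ALG}. \qquad∎
$$

## 5 Hardness Results

A valuation on a single good is gross substitutes, and is a weighted matroid rank function. The following known result therefore shows that the factor $2$ in Theorem 3.2 is optimal.

**Theorem 5.1 ([KSSW22]).** *For every $\epsilon>0$, there is an instance with one good and exponential lifetimes on which no online policy is $(2-\epsilon)$-competitive.*

Next, we show that Condition 2.2 cannot simply be dropped.

**Theorem 5.2.** *For arbitrary hidden lifetimes, no constant competitive guarantee is possible, even with one good.*

In our instance, an item's chance of survival halves from one time scale to the next, while the values of the buyers it can expect to meet double. The prophet profits from every scale, but an online policy must effectively choose one. The proof is in Appendix A.

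## 6 Extension to Knapsack Constraints

Suppose that type $j$ assigns good $i$ a value $w_{ij}\ge0$ and a size $b_{ij}\in(0,\beta]$, where $\beta\le1$. She can use any set of goods of total size at most $1$.

**Theorem 6.1.** *Under Condition 2.2, fixed prices are $\min\big(3,\frac{2-\beta}{1-\beta}\big)$-competitive for knapsack-constrained buyers.*

*Proof.* The surplus $U_j^p(S)$ is the optimum of a knapsack problem on $S$ with profits $e_i=\max(w_{ij}-p_i,0)$. Let $W_j^p(S)$ be its fractional optimum, which is continuous in $p$. The greedy solution gives
$$
W_j^p(S)=\int_0^\infty\min\Big(1,\sum_{i\in S:\ e_i/b_{ij}>x}b_{ij}\Big)\,dx ,
$$
so $W_j^p$ is monotone and submodular.

The greedy solution has at most one fractional item. Keeping the better of that item and the integral part shows that $U_j^p\ge W_j^p/2$. If a fractional item exists, the integral part consists of the densest items and has size at least $1-\beta$. So $U_j^p\ge(1-\beta)W_j^p$ as well.

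Since also $U_j^p\le W_j^p$, the function $W_j^p/\alpha$ satisfies Condition 2.1 with $\alpha=\min(2,\frac1{1-\beta})$. Apply Theorem 3.2. ∎

For comparison, general knapsacks include the rank-one matroid, whose best balance ratio tends to $1-1/e$. So the guarantee $2/c$ of [PW24] is no better than $2e/(e-1)>3$ on this class.

## 7 Applications and Implementation

The proofs for this section are in Appendix A.

**Announced expiration dates.** Suppose that each item reveals its expiration time on arrival. We can then compute its share against the older items, instead of the younger ones. This removes all distributional assumptions on supply.

**Proposition 7.1.** *Let gross substitutes buyers arrive in $[0,T]$ with known bounded Poisson rates $\gamma_j(t)$. Let the supply be any finite sequence of items, fixed in advance but unknown to the seller, with expiration times announced on arrival. There is a $2$-competitive policy that assigns each item a permanent price when it arrives.*

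**Computing the prices.** An ascending-price procedure can replace Brouwer's theorem. For exponential lifetimes, let $\Lambda=1+\sum_j\gamma_j/\min_i\mu_i$. Thus $\Lambda-1$ is the largest expected number of buyers during one item's lifetime.

**Proposition 7.2.** *Assume exponential lifetimes and value oracles for gross substitutes valuations, and let $\epsilon,\delta\in(0,1)$. With probability at least $1-\delta$, one can compute $(2+\epsilon)$-competitive fixed prices in time polynomial in $n$, $m$, $\Lambda$, $1/\epsilon$, and $\log(1/\delta)$.*

## Conclusion and Further Directions

The optimal guarantee in the stationary prophet inequality problem is $2$ for matroid-constrained and gross substitutes buyers, and fixed anonymous prices attain it. For subadditive buyers, the loss is at most doubly logarithmic in the number of goods.

The main remaining question is whether subadditive buyers admit a constant guarantee, as they do for a fixed stock [CC23]. The program (4) already captures a constant fraction of the prophet's welfare, so the only super-constant loss is in Lemma 4.3. It would also be interesting to make Algorithm 4.1 efficient, and to remove the dependence on $\Lambda$ from Proposition 7.2.

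## A Appendix: Omitted Proofs

*Proof of Theorem 5.2.* Fix an integer $L\ge1$ and let $C=2^{L+1}$. The lifetime $\theta$ takes values in $\{1,C,\dots,C^L\}$, with $\mathbb P[\theta\ge C^\ell]=2^{-\ell}$. Items arrive at rate $\lambda=C^{-L}/10$. For each $\ell\in[L]$, buyers of value $2^\ell$ arrive at rate $C^{-\ell}$.

Consider one item. With probability at least $4/5$, no other item arrives within time $C^L$ of it. Independently, its lifetime equals $C^\ell$ with probability at least $2^{-\ell-1}$. In that case it meets a buyer of value $2^\ell$ with probability $1-1/e$. Hence
$$
\mathrm{OPT}\ge\lambda\cdot\frac45\cdot\frac L2\Big(1-\frac1e\Big)\ge\frac{\lambda L}4 .
$$

For an online policy, call a sale of value $2^\ell$ *early* if the item's age is below $C^{\ell-1}$. The expected value of early sales, per item, is at most $\sum_{\ell}2^\ell C^{-\ell}C^{\ell-1}\le1$.

For the other sales, fix an item and all randomness except its lifetime. Let $x$ be the age at which the policy would sell the item if it survived that long, and let $2^\ell$ be the value of that sale. If the sale is not early, it takes place with probability $\mathbb P[\theta>x]\le2^{-\ell}$. Such sales therefore also contribute at most $1$ per item.

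Thus $\mathrm{ALG}\le2\lambda$, and $\mathrm{OPT}\ge(L/8)\,\mathrm{ALG}$. ∎

*Proof of Proposition 7.1.* Number the items in order of arrival, and let $I_a\subseteq[0,T]$ be the interval during which $a$ is alive. Given item prices, let $U_j(S)$ be the surplus of type $j$ from a set $S$ of items.

We have $U_j(S)=u_j(q^S)$, where $q_i^S$ is the minimum of a fixed $M>v_{\max}$ and the prices of the items of good $i$ in $S$. Here $q^{S\cup S'}=q^S\wedge q^{S'}$ and $q^{S\cap S'}\ge q^S\vee q^{S'}$. Since $u_j$ is non-increasing, (1) shows that $U_j$ is submodular.

Let $F_t=\sum_j\gamma_j(t)U_j$ and $s_a(t)=F_t\big(a\mid G_t\cap\{1,\dots,a-1\}\big)$. When $a$ arrives, choose $p_a$ to solve
$$
p_a=\int_{I_a}s_a(t)\,dt .
$$
The right-hand side uses only information that has already been revealed. It is non-negative, continuous, and non-increasing in $p_a$, so a solution exists.

Submodularity gives $F_t(A_t)\ge\sum_{a\in A_t}s_a(t)$. So an item that is never sold accounts for $p_a$ in $\int_0^TF_t(A_t)\,dt$, while a sold item yields revenue $p_a$. Hence $\mathrm{ALG}(T)\ge\sum_ap_a$.

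By telescoping, $\int_0^TF_t(G_t)\,dt=\sum_ap_a$. As in Lemma 3.5, we conclude that $\mathrm{OPT}(T)\le2\sum_ap_a$. ∎

*Proof of Proposition 7.2.* Take $W_j^p=U_j^p$. The greedy algorithm computes a demanded bundle for a gross substitutes valuation [PL17], so $F$ can be evaluated efficiently. Write
$$
z_i=\lambda_i\sigma_i(p),\qquad Z=\sum_iz_i,\qquad P=\sum_i\lambda_ip_i,\qquad \eta=\frac{\epsilon}{12n}.
$$

*Estimating the shares.* In the stationary market without sales, let $\xi_i$ be the age of the youngest item of good $i$, with $\xi_i=\infty$ if there is none. These variables are independent, and $\mathbb P[\xi_i>s]=\exp(-\lambda_i\int_0^sH_i)$. Integrating against the density of $\xi_i$ gives
$$
z_i=\mathbb P[\xi_i<\infty]\cdot\mathbb E\Big[F\big(i\mid\{k:\xi_k<\xi_i\}\big)\ \Big|\ \xi_i<\infty\Big].
$$
This yields an unbiased estimator with values between $0$ and $\mathbb P[\xi_i<\infty]F(\{i\})$. That upper bound is at most $Z$, by monotonicity and Lemma 3.3. By Hoeffding's inequality, $O(\eta^{-2}\log(n/\delta'))$ samples per good give estimates with $|\hat z_i-z_i|\le\eta Z$ for all $i$, with probability at least $1-\delta'$. Their sum $\hat Z$ is then within $Z/12$ of $Z$.

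*The procedure.* Start from $p=0$, and draw fresh estimates in every round. If some good has $\hat z_i-\lambda_ip_i>4\eta\hat Z$, increase $\lambda_ip_i$ by $\eta\hat Z/\Lambda$. Otherwise, stop.

We claim that $p\le\sigma(p)$ throughout. By (1), raising $p_i$ does not decrease $\sigma_k$ for $k\ne i$. Raising $p_i$ by $x$ decreases $\sigma_i$ by at most $x\sum_j\gamma_j/\mu_i$. So one step decreases $z_i-\lambda_ip_i$ by at most $\eta\hat Z$. Before the step, this gap exceeded $4\eta\hat Z-\eta Z\ge\eta\hat Z$, which proves the claim.

By (3) and Lemma 3.5, at every round $P\le\mathrm{ALG}\le\mathrm{OPT}\le P+Z\le2Z$, where $\mathrm{ALG}$ refers to the current prices. Each step thus raises $P$ by $\Omega(\eta\,\mathrm{OPT}/\Lambda)$, and there are $O(n\Lambda/\epsilon)$ rounds. We choose $\delta'$ to allow a union bound over them.

At termination, $z_i-\lambda_ip_i\le4\eta\hat Z+\eta Z\le6\eta Z$ for all $i$. Hence $Z-P\le\epsilon Z/2$, which implies $Z\le(1+\epsilon)P$. Therefore $\mathrm{OPT}\le(2+\epsilon)P\le(2+\epsilon)\,\mathrm{ALG}$. ∎
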